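\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\w}{\omega}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Vn}{V^\natural}
\newcommand{\Fi}{\mathrm{Fi}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\oo}{\mathrm{o}}

\title{The Fibonacci symmetries\\ of the moonshine vertex operator algebra}
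\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the strongly rational conformal subalgebras of index less than six in the moonshine vertex operator algebra. Apart from fixed point subalgebras of subgroups of the Monster, there are two conjugacy classes of Fibonacci type, with stabilizers $3.\Fi_{24}$ and $2^2.{}^2E_6(2){:}\mathrm{S}_3$, and five classes of Ising type. As an application, we determine the unitary strongly rational vertex operator algebras of central charge at most $24$ which have no weight one vectors and at most four irreducible modules.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{finite symmetry} of a holomorphic vertex operator algebra (VOA) $V$ can be described by the subalgebra that it fixes. A strongly rational conformal subalgebra $U$ of $V$ determines a fusion category $\F$, whose objects are the topological defects of $V$ commuting with $U$ (cf.~\cite{R,MoR}). The Frobenius--Perron dimension of $\F$ is the \emph{index} $[V:U]$. If every simple object of $\F$ is invertible, then $U=V^G$ for a finite group $G$ of automorphisms. The smallest fusion rule which does not come from a group is the \emph{Fibonacci rule} $X\otimes X=1\oplus X$, of index $(5+\sqrt5)/2$. The next is the \emph{Ising rule}, of index $4$.

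For the moonshine VOA $\Vn$, the invertible symmetries form the Monster $\M$ \cite{FLM}. Its non-invertible symmetries are known through examples. Lin and Shao \cite{LS} studied the duality defect of an Ising vector, and M\"oller and Rayhaun \cite{MoR} produced a Fibonacci symmetry. The commuting pairs of subalgebras in \cite{DLMN,HLY,BHLLR} are a source of further examples. As far as we know, the actions on $\Vn$ have not been classified for any fusion category with a non-invertible simple object. The difficulty is that an abstract defect does not come with a Virasoro vector which implements it.

We solve this classification problem for all fusion categories of dimension less than six. The main case is Theorem \ref{thm:fib}: there are exactly two $\M$-classes of Fibonacci subalgebras of $\Vn$. The members of one class correspond bijectively to the subgroups of $\M$ generated by a 3A-element, and those of the other to the four-groups all of whose involutions are in the class 2A. This is a non-invertible counterpart of the correspondence of Conway and Miyamoto between 2A-involutions and Ising vectors \cite{C,M1}. In Theorem \ref{thm:six} we show that the remaining subalgebras of index less than six are the $(\Vn)^G$ with $|G|\le5$ and five classes of Ising type, parametrized by the classes of elements of order at most two in the Baby Monster $\B$. Neither theorem assumes that the subalgebra is unitary. Subalgebras of larger index are not treated here.

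The proof of Theorem \ref{thm:fib} recovers a Virasoro vector from the defect. A Fibonacci subalgebra $U$ has irreducible modules $M^+$ and $M^-$ with weights in $\frac25+\Z$ and $\frac35+\Z$. Let $n_+$ and $n_-$ be the dimensions of their subspaces of weight $\frac25$ and $\frac35$. A residue calculation on $X_0(5)$ gives
\[
  2n_++n_-=2 .
\]
We then glue $U$ to the level one affine VOA of type $F_4$ or $G_2$. The weight one Lie algebra of the result has to be $E_6$ or $D_4$. Consequently $U$ contains the coset $E_6/F_4$, which is the $3$-state Potts algebra, or the coset $D_4/G_2$, which is generated by two Ising vectors. These cosets determine $U$. The residue calculation is modelled on the dimension formulae for cyclic orbifolds \cite{EMS}, and gluing to affine VOAs is the classification method of \cite{MuR,R}. The two examples themselves come from well-known Virasoro vectors; the point of the theorem is that there are no others.

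Our application concerns VOAs with few irreducible modules. Under unitarity assumptions, Mukhi and Rayhaun \cite{MuR} classified those with two irreducible modules and $c<25$. Rayhaun \cite{R} classified those with three modules and $c<120/7$, and those with four modules and $c<62/3$. For VOAs without weight one vectors we complete these classifications up to and including $c=24$. By Theorem \ref{thm:four} there are exactly seven such VOAs, and two of them are the Fibonacci subalgebras of $\Vn$. Here we use the uniqueness of $\Vn$, recently proved by Dong, Jiang, Jing and Ren \cite{DJJR}. The possible characters for $c<24$ and at most twelve modules have been enumerated by computer in \cite{WHL}. Our exclusions in that range overlap with this enumeration, but are proved by hand.

Section 2 reviews subalgebras of finite index. The two classes of Fibonacci subalgebras are constructed in Section 3, and the classification in $\Vn$ is carried out in Section 4. Section 5 contains the application. Two modular data of level seven need a separate calculation, which is given in the appendix.

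\paragraph{Notation and terminology.}
All VOAs are over $\C$. A VOA is \emph{strongly rational} if it is simple, self-dual, rational, $C_2$-cofinite and of CFT type. It is \emph{positive} if all its irreducible modules other than itself have positive lowest weight. A subalgebra is \emph{conformal} if it contains the conformal vector $\w$. For $x\in V_2$ we put $\oo(x)=x_{(1)}$, and the invariant form is normalized so that a Virasoro vector $e$ has central charge $2(e|e)$. An \emph{Ising vector} is a Virasoro vector generating $L(\frac12,0)$. The simple affine VOA of type $X_n$ and level $k$ is denoted by $X_{n,k}$. We write $q=e^{2\pi i\tau}$, $\chi_M(\tau)=\tr_Mq^{L(0)-c/24}$ and $\varphi=(1+\sqrt5)/2$. The notation for groups and conjugacy classes, and the facts about them that we use, are taken from \cite{ATLAS}.

\section{Subalgebras of finite index}

\subsection{Extensions and gluing}\label{sec:facts}

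Let $U$ be a strongly rational VOA. We use the following results.

\smallskip\noindent
(A) The category $\Rep U$ is modular \cite{Hu}. The trace functions of the irreducible modules are linearly independent, and transform under $\tau\mapsto-1/\tau$ by a matrix $S$ \cite{Z}. The matrix $S/S_{00}$ is the categorical $S$-matrix, where $0$ labels $U$ \cite{Hu,DLN}. In particular, the categorical dimension $\dim_U$ of the $i$-th module is $S_{i0}/S_{00}$. If $U$ is positive, then $S_{00}>0$ and $\dim_U$ is the Frobenius--Perron dimension \cite{DJX}.

\smallskip\noindent
(B) A simple self-dual conformal extension $W$ of $U$ of CFT type is a connected commutative algebra in $\Rep U$. If $\dim_UW\ne0$, then this algebra is \'etale, $W$ is strongly rational, $\Rep W$ is the category of local modules, and $\dim_WM=\dim_UM/\dim_UW$. Conversely, if $U$ is positive, every connected \'etale algebra with trivial twist defines such an extension \cite{KO,HKL}.

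\smallskip\noindent
(C) Let $U$ and $P$ be positive and strongly rational. Suppose that $M_i\mapsto P_i$ is a braid-reversing equivalence between fusion subcategories of $\Rep U$ and $\Rep P$, where the $M_i$ are the simple objects. Then $\bigoplus_iM_i\otimes P_i^*$ is a simple VOA extending $U\otimes P$ \cite{CKM}. It is strongly rational by (B).

\smallskip\noindent
(D) The Lie algebra $U_1$ is reductive, and $U$ is an integrable module of positive integral level over the affinization of each simple ideal \cite{DM2,DM3}. If $U$ is holomorphic of central charge $24$, then either $U_1=0$, or $U$ is the Leech lattice VOA $V_\Lambda$, or $U_1$ is semisimple of dimension greater than $24$ \cite{DM1,DM3}.

\subsection{The fusion category of a subalgebra}\label{sec:fus}

In this subsection $V$ is a strongly rational holomorphic VOA of central charge $24$, and $U$ is a strongly rational conformal subalgebra. Let $m_i$ be the multiplicity in $V$ of the $i$-th irreducible $U$-module. The trace function of $V$ is invariant under $\mathrm{SL}_2(\Z)$, so (A) gives
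\begin{equation}\label{eq:inv}
  \sum_im_iS_{ij}=m_j .
\end{equation}
Since $m_0=1$, we have $\dim_UV=1/S_{00}\neq0$. Thus $V$ is a Lagrangian algebra in $\Rep U$. Let $\F$ be the fusion category of all its modules in $\Rep U$, and set $[V:U]=\FP V$. By Section 4 of \cite{DMNO}, $\FP\F=[V:U]$, and $\Rep U$ is equivalent to the Drinfeld center of $\F$ in such a way that $V$ becomes the canonical Lagrangian algebra. Moreover, each fusion subcategory $\F'$ of $\F$ gives an \'etale subalgebra of $V$ of dimension $\FP\F/\FP\F'$.

If $\F$ is pointed with group $G$ of simple objects, the canonical algebra is the algebra of functions on $G$. Hence $G$ acts faithfully on $V$ and $U=V^G$. Conversely, for a finite solvable group $G$ of automorphisms, $V^G$ is strongly rational \cite{CM} and has index $|G|$.

The next lemma is standard; compare the list of small indices of conformal subnets in \cite{CKL}.

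\begin{lem}\label{lem:small}
A fusion category of Frobenius--Perron dimension less than six is pointed, or has the Fibonacci rule, or has the Ising rule.
\end{lem}

\begin{proof}
Let $G$ be the group of invertible objects, and let $d\ge\sqrt2$ be the least dimension of a non-invertible simple object $X$. If $G=1$, the decomposition of $X\otimes X^*$ gives $d^2\ge1+d$, so $d\ge\varphi$. Two non-invertible simple objects would therefore give dimension at least $1+2\varphi^2>6$ if $G=1$, and at least $2+2\cdot2$ otherwise. Thus $X$ is unique, $X\otimes X=\bigoplus_{g\in G}g\oplus nX$, and $2|G|+nd<6$. Since $d^2=|G|+nd$, the only possibilities are $(|G|,n)=(1,1)$ and $(2,0)$.
\end{proof}

\begin{df}
We call $U$ a \emph{Fibonacci subalgebra} if $\F$ has the Fibonacci rule. By Lemma \ref{lem:small}, this is equivalent to $[V:U]=1+\varphi^2$.
\end{df}

By \cite{O}, there are two fusion categories with the Fibonacci rule. They are distinguished by the dimension $d\in\{\varphi,-\varphi^{-1}\}$ of $X$. Each has two braidings, which are modular and reverse to each other. For $d=\varphi$ these are $\Fib=\Rep G_{2,1}$ and $\Fib^{\mathrm{rev}}=\Rep F_{4,1}$. The non-trivial modules of $G_{2,1}$ and $F_{4,1}$ have lowest weights $\frac25$ and $\frac35$, and top levels of dimensions $7$ and $26$.

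\begin{lem}\label{lem:data}
Let $U$ be a Fibonacci subalgebra of $V$. Then $U$ is positive and $\Rep U\simeq\Fib\boxtimes\Fib^{\mathrm{rev}}$. The irreducible $U$-modules are $U$, $M^+$, $M^-$ and $M=M^+\boxtimes M^-$, where $V=U\oplus M$ and the weights of $M^+$ and $M^-$ lie in $\frac25+\Z_{\ge0}$ and $\frac35+\Z_{\ge0}$, respectively.
\end{lem}

\begin{proof}
Choose a braiding on $\F$. Its center is $\F\boxtimes\F^{\mathrm{rev}}$, with canonical algebra $1\oplus(X\boxtimes X)$. This category has no non-trivial invertible object, so its ribbon structure is unique. As $S_{00}=1/\dim_UV$, in the order $U,M^+,M^-,M$ we have
\begin{equation}\label{eq:S}
  S=\frac1{1+d^2}\begin{pmatrix}1&d&d&d^2\\ d&-1&d^2&-d\\ d&d^2&-1&-d\\ d^2&-d&-d&1\end{pmatrix}.
\end{equation}
Write $\chi_\pm=\chi_{M^\pm}$ and $Z=d\chi_U-d^{-1}\chi_M$. Using $d^2=d+1$, we obtain
\[
  Z(-1/\tau)=\chi_M(\tau)+\chi_+(\tau)+\chi_-(\tau).
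\]
Hence $Z$ is positive on the imaginary axis. Since $Z(iy)\sim de^{2\pi y}$ as $y\to\infty$, we get $d=\varphi$. This determines the weights modulo $\Z$. Finally,
\[
  Z(i/y)\le\varphi\chi_V(i/y)=\varphi\chi_V(iy)=O(e^{2\pi y}),
\]
so $M^\pm$ have no negative weights. The weights of $M$ are positive because $V$ is of CFT type.
\end{proof}

\section{Virasoro vectors and Fibonacci subalgebras}

\subsection{2A-algebras}\label{sec:2A}

The map sending an Ising vector $a$ of $\Vn$ to its Miyamoto involution $\tau_a$ is a bijection onto the class 2A of $\M$ \cite{C,M1,Ho}. A \emph{2A-algebra} is a copy of the simple current extension
\begin{equation}\label{eq:2A}
  N=L(\tfrac12,0)\otimes L(\tfrac7{10},0)\ \oplus\ L(\tfrac12,\tfrac12)\otimes L(\tfrac7{10},\tfrac32).
\end{equation}
It has exactly three Ising vectors and is generated by any two of them \cite{LYY}. Two Ising vectors $a,b$ of $\Vn$ generate a 2A-algebra if and only if $\tau_a\tau_b$ is in the class 2A, and $\M$ is transitive on such ordered pairs \cite{C,LYY}. Thus the 2A-algebras in $\Vn$ correspond bijectively to the 2A-pure four-groups. The stabilizer of $N$ is
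\[
  N_\M(\la\tau_a,\tau_b\ra)\cong2^2.{}^2E_6(2){:}\mathrm S_3,
\]
which is a maximal subgroup of $\M$. If $\w_N$ is the conformal vector of $N$ and $a\in N$ is an Ising vector, we call the $c=7/10$ Virasoro vector $\w_N-a$ a \emph{vector of type 2A}. All vectors of type 2A are conjugate under $\M$.

\subsection{Potts algebras}

A \emph{Potts algebra} is a copy of the simple current extension $P=L(\frac45,0)\oplus L(\frac45,3)$. It is strongly rational and has six irreducible modules, of lowest weights $0,\frac25,\frac23,\frac23,\frac1{15},\frac1{15}$ \cite{KMY}. A Potts algebra in a VOA defines an automorphism $\xi$ with $\xi^3=1$, up to inversion \cite{M2}. It is trivial on the isotypic components of lowest weight $0$ and $\frac25$, and acts on the other four by primitive cube roots of unity.

We call the conformal vector of a Potts algebra in $\Vn$ a \emph{vector of type 3A}. Such vectors exist \cite{HLY}. The next proposition is essentially contained in \cite{Ma,HLY}; we include a proof of the form that we need.

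\begin{prop}\label{prop:potts}
The map $P\mapsto\la\xi\ra$ is a bijection from the Potts algebras in $\Vn$ onto the subgroups of $\M$ generated by a 3A-element. If $u$ is the conformal vector of $P$, then $P=\ker(\w-u)_{(0)}$. In particular, the vectors of type 3A form one orbit, whose stabilizer is the maximal subgroup $3.\Fi_{24}$.
\end{prop}

\begin{proof}
The $P$-module $\Vn$ is a direct sum of irreducible modules with homogeneous top levels. On the submodule $\ker(\w-u)_{(0)}$ we have $L(0)=\oo(u)$. This submodule is therefore a sum of copies of $P$ with top levels in $\Vn_0$, and so equals $P$.

As $\Vn_1=0$, the space $\Vn_2$ is the sum of $\C u$ and of top levels. Thus $\oo(u)$ has the simple eigenvalue $2$ on $\Vn_2$, and its other eigenvalues lie in $\{0,\frac25,\frac23,\frac1{15}\}$. We use two consequences of Norton's trace formulae \cite[Corollary 4.1]{Ma} for a Virasoro vector $u$ of central charge $c$. The first is that, on $\Vn_2$,
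\[
  \tr\oo(u)=16407c,\quad \tr\oo(u)^2=2310c+1271c^2,\quad \tr\oo(u)^3=900c+465c^2+93c^3.
\]
The second is that for $0\le k\le4$ the functional $x\mapsto\tr\oo(u)^k\oo(x)$ on $\Vn_2$ is a linear combination of $(u|x)$ and $(\w|x)$.

By the first and $\dim\Vn_2=196884$, the four eigenvalues have multiplicities $57478$, $8671$, $1566$ and $129168$. Hence $\xi$ has trace $783$ on $\Vn_2$, and is in the class 3A. Define $y\in\Vn_2$ by $(y|x)=\tr(\xi+\xi^{-1})\oo(x)$. On $\Vn_2$ the operator $\xi+\xi^{-1}$ is a polynomial of degree at most four in $\oo(u)$, so $y\in\C u+\C\w$. The multiplicities give $(y|\w)=3132$ and $(y|u)=-13572/5$, so $y\notin\C\w$. Thus $\la\xi\ra$ determines $\C u+\C\w$, in which $u$ is the only Virasoro vector of central charge $\frac45$. This proves injectivity. Surjectivity follows from equivariance.
\end{proof}

\subsection{Two classes of Fibonacci subalgebras}

Let $e$ be a vector of type 2A or 3A, of central charge $c_e$. The weights $h$ for which $L(c_e,h)$ can occur in $\Vn$, and the dimensions $d_h$ of these modules, are as follows.
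\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc|ccc}
  \text{2A}:\ h&0&\frac32&\frac7{16}&\frac35&\frac1{10}&\frac3{80}\\ \hline
  d_h&1&1&\sqrt2&\varphi&\varphi&\sqrt2\varphi
\end{array}
\qquad
\begin{array}{c|ccc|ccc}
  \text{3A}:\ h&0&3&\frac23&\frac75&\frac25&\frac1{15}\\ \hline
  d_h&1&1&2&\varphi&\varphi&2\varphi
\end{array}
\end{equation}
In each case the first three modules are closed under fusion.

\begin{df}
We denote by $\Vn[e]$ the sum of the isotypic components of $\Vn$ for the first three weights in \eqref{eq:table}. It is a conformal subalgebra of $\Vn$.
\end{df}

\begin{prop}\label{prop:exist}
If $e$ is of type 2A or 3A, then $\Vn[e]$ is a Fibonacci subalgebra.
\end{prop}

\begin{proof}
The vector $e$ belongs to a frame of unitary minimal models. That is, $\Vn$ has a conformal subalgebra $T=L(c_e,0)\otimes T'$ whose first factor is generated by $e$, where $T'$ is a tensor product of unitary Virasoro VOAs of central charge less than one. For type 3A, take the frame of Lam and Yamauchi \cite[Sections 1 and 4.3]{LY}, with central charges $1-6/((n+2)(n+3))$ for $3\le n\le27$. For type 2A, take the frame of \cite{DLMN} attached to the root system $A_2^{12}$, with central charges $\frac12,\frac7{10},\frac45$ repeated twelve times. Since the vectors of each type are conjugate, this covers every $e$.

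The VOA $T$ is positive, strongly rational and contained in $\Vn[e]$. Distinct isotypic components are orthogonal, so the invariant form is non-degenerate on $\Vn[e]$. Hence $\Vn[e]$ is simple and self-dual, and it is strongly rational by (B).

Let $m_{hj}$ be the multiplicity in $\Vn$ of the tensor product of $L(c_e,h)$ with the $j$-th irreducible $T'$-module. Let $S$ and $S'$ be the matrices of the two factors of $T$. From \eqref{eq:inv} and $S^2=1$ we get
\[
  \sum_jm_{hj}S'_{j0}=\sum_kS_{hk}m_{k0}.
\]
The $m_{k0}$ are the multiplicities in the commutant of $T'$. For type 2A this commutant is $L(\frac7{10},0)$, since no other irreducible module has integral weight. The right side is then $S_{h0}$. For type 3A the commutant is the Potts algebra by Proposition \ref{prop:potts}, and the right side is $2S_{h0}$ for the six weights in \eqref{eq:table}. In both cases the $h$-isotypic component has $T$-dimension proportional to $d_h^2$. Therefore
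\[
  \dim_T\Vn=(1+\varphi^2)\dim_T\Vn[e].
\]
By (B), all dimensions in $\Rep\Vn[e]$ are positive, and the index is $1+\varphi^2$.
\end{proof}

\begin{lem}\label{lem:distinct}
No $\Vn[e]$ is invariant under $\M$. If $u$ is of type 3A and $t$ is of type 2A, then $\Vn[u]$ has stabilizer $3.\Fi_{24}$ and is not conjugate to $\Vn[t]$.
\end{lem}

\begin{proof}
The $\M$-module $\Vn_2/\C\w$ is irreducible and $\Vn_2$ generates $\Vn$. Hence an invariant subalgebra containing $\w$ and $e$ is all of $\Vn$, which proves the first assertion. The stabilizer of $\Vn[u]$ contains the maximal subgroup $3.\Fi_{24}$, and so equals it. Its order is prime to $19$. On the other hand, $t$ is fixed by a subgroup $2^2.{}^2E_6(2)$, whose order is divisible by $19$.
\end{proof}

\section{Classification in the moonshine VOA}

\subsection{A dimension formula}

For a Fibonacci subalgebra we use the notation of Lemma \ref{lem:data}, and set
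\[
  n_+=\dim M^+_{2/5},\qquad n_-=\dim M^-_{3/5}.
\]

\begin{prop}\label{prop:dim}
Let $U$ be a Fibonacci subalgebra of a strongly rational holomorphic VOA of central charge $24$. Then
\[
  \dim U_1-\dim M_1=10\,(2n_++n_--2).
\]
\end{prop}

\begin{proof}
Put $f=\chi_U-\chi_M=q^{-1}+\delta+O(q)$, where $\delta=\dim U_1-\dim M_1$. By \eqref{eq:S}, the triple $(f,\chi_+,\chi_-)$ transforms under a three-dimensional representation of $\mathrm{PSL}_2(\Z)$, and
\begin{equation}\label{eq:f}
  f(-1/\tau)=\frac{-f(\tau)+2\chi_+(\tau)+2\chi_-(\tau)}{\sqrt5}.
\end{equation}
The translation $\tau\mapsto\tau+1$ acts with eigenvalues $1,e^{4\pi i/5},e^{6\pi i/5}$. Its fifth power is trivial, so the representation factors through $\mathrm{PSL}_2(5)\cong\mathrm A_5$. It is therefore an icosahedral representation. The image of $\Gamma_0(5)$ is dihedral of order ten, and its involutions reverse the axis of its rotations of order five. Thus $f$ transforms under $\Gamma_0(5)$ with the quadratic character modulo $5$.

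The form $E(\tau)=\eta(\tau)^5/\eta(5\tau)=1-5q+\cdots$ has weight two and the same character. The transformation law of $\eta$ gives $E(-1/\tau)=-\sqrt5\,\tau^2\tilde E(\tau)$, where
\[
  \tilde E(\tau)=\frac{\eta(\tau)^5}{\eta(\tau/5)}=q^{1/5}+q^{2/5}+2q^{3/5}+3q^{4/5}+5q+\cdots.
\]
By \eqref{eq:f}, the trace of $fE$ from $\Gamma_0(5)$ to $\mathrm{SL}_2(\Z)$ is
\[
  f(\tau)E(\tau)+\sum_{j=0}^4\bigl((f-2\chi_+-2\chi_-)\tilde E\bigr)(\tau+j).
\]
This is a weakly holomorphic form of weight two and level one, so its constant term vanishes. By Lemma \ref{lem:data}, $\chi_+=n_+q^{-3/5}+O(q^{2/5})$ and $\chi_-=n_-q^{-2/5}+O(q^{3/5})$. Hence
\[
  (\delta-5)+5(5-4n_+-2n_-)=0.\qedhere
\]
\end{proof}

For a Fibonacci subalgebra of $\Vn$ it follows that
\begin{equation}\label{eq:cases}
  (n_+,n_-)=(1,0)\quad\text{or}\quad(0,2).
\end{equation}

\subsection{Recovering the Virasoro vector}

Let $U$ be a Fibonacci subalgebra of $\Vn$. In the first case of \eqref{eq:cases} put $\g=F_4$ and $M'=M^+$. In the second put $\g=G_2$ and $M'=M^-$. Let $L$ be the level one affine VOA of $\g$ and $L'$ its non-trivial irreducible module. By Lemma \ref{lem:data} and (C),
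\[
  W=U\otimes L\ \oplus\ M'\otimes L'
\]
is a strongly rational VOA. The commutant of $L$ in $W$ is $U$.

\begin{lem}\label{lem:lie}
The space $W_1$ generates $E_{6,1}$ in the first case and $D_{4,1}$ in the second.
\end{lem}

\begin{proof}
Since $U_1=0$, the $\g$-module $W_1$ is $\mathbf{52}\oplus\mathbf{26}$ or $\mathbf{14}\oplus\mathbf7\oplus\mathbf7$. By (D), it is a reductive Lie algebra. It has no $\g$-invariants, so its center is zero and $\g$ projects non-trivially to every simple ideal. The adjoint module occurs only once, so $W_1$ is simple.

The only simple Lie algebra of dimension $28$ is $D_4$. Those of dimension $78$ are $B_6$, $C_6$ and $E_6$, and the first two do not contain $F_4$, which has no non-trivial module of dimension less than $26$. Finally, the level of $\g$ is the level of $W_1$ multiplied by the Dynkin index of the embedding. Both factors are positive integers, so both equal one.
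\end{proof}

The embeddings $F_4\subset E_6$ and $G_2\subset D_4$ are unique up to conjugacy. We recall their level one branching rules (cf.~\cite{KW}), writing $[h]$ for $L(c,h)$. For $F_4\subset E_6$ the coset has $c=\frac45$, and the irreducible $E_{6,1}$-modules restrict to
\begin{equation}\label{eq:E6}
  ([0]\oplus[3])\otimes L\ \oplus\ ([\tfrac25]\oplus[\tfrac75])\otimes L'
  \qquad\text{and (twice)}\qquad
  [\tfrac23]\otimes L\ \oplus\ [\tfrac1{15}]\otimes L'.
\end{equation}
For $G_2\subset B_3$ the coset has $c=\frac7{10}$, and the vacuum, vector and spin modules restrict to
\begin{equation}\label{eq:B3}
  [0]\otimes L\oplus[\tfrac35]\otimes L',\qquad
  [\tfrac32]\otimes L\oplus[\tfrac1{10}]\otimes L',\qquad
  [\tfrac7{16}]\otimes L\oplus[\tfrac3{80}]\otimes L'.
\end{equation}
Also, $D_{4,1}$ is the sum of the vacuum and vector modules of $B_{3,1}$, tensored with $L(\frac12,0)$ and $L(\frac12,\frac12)$, respectively.

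\begin{prop}\label{prop:recover}
Let $U$ be a Fibonacci subalgebra of $\Vn$.\\
(1) If $(n_+,n_-)=(1,0)$, then $U=\Vn[u]$ for a vector $u$ of type 3A.\\
(2) If $(n_+,n_-)=(0,2)$, then $U$ contains a 2A-algebra $N$ such that $U=\Vn[\w_N-a]$ for each of the three Ising vectors $a$ of $N$.
\end{prop}

\begin{proof}
(1) By \eqref{eq:E6}, the commutant of $L$ in $E_{6,1}\subset W$ is a Potts algebra. It is contained in $U$, so its conformal vector $u$ is of type 3A. Now $W$ is a direct sum of irreducible $E_{6,1}$-modules, and $U$ is the multiplicity space of $L$ in $W$. By \eqref{eq:E6}, only the weights $0$, $3$ and $\frac23$ of $u$ occur in $U$. Thus $U\subset\Vn[u]$. The $U$-module $\Vn/U$ is irreducible, and $\Vn[u]\ne\Vn$ by Proposition \ref{prop:exist}. Hence $U=\Vn[u]$.

(2) By \eqref{eq:B3}, the commutant $N$ of $L$ in $D_{4,1}$ is the 2A-algebra \eqref{eq:2A}, and $N\subset U$. There are three subalgebras of type $B_3$ between $G_2$ and $D_4$, permuted by triality. Their commutants in $D_{4,1}$ give three distinct Ising vectors, which are therefore all the Ising vectors of $N$. Let $a$ be one of them. Then $t=\w_N-a$ is the coset Virasoro vector of $G_2$ in the corresponding $B_3$. Decomposing $W$ over this $B_{3,1}$ and using \eqref{eq:B3}, we get $U\subset\Vn[t]$. Equality follows as in (1).
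\end{proof}

\begin{thm}\label{thm:fib}
The Fibonacci subalgebras of $\Vn$ form exactly two conjugacy classes under $\M$.\\
(1) Those with $(n_+,n_-)=(1,0)$ are the $\Vn[u]$ with $u$ of type 3A. They correspond bijectively to the subgroups of $\M$ generated by a 3A-element, and have stabilizer $3.\Fi_{24}$.\\
(2) Those with $(n_+,n_-)=(0,2)$ are the $\Vn[t]$ with $t$ of type 2A. They correspond bijectively to the 2A-pure four-groups of $\M$, and have stabilizer $2^2.{}^2E_6(2){:}\mathrm S_3$.
\end{thm}

\begin{proof}
By \eqref{eq:cases} and Proposition \ref{prop:recover}, there are at most two classes. By Proposition \ref{prop:exist} and Lemma \ref{lem:distinct}, $\Vn[u]$ and $\Vn[t]$ represent two different classes. If $\Vn[u]$ had invariants $(0,2)$, it would be conjugate to $\Vn[t]$ by Proposition \ref{prop:recover}. Hence its invariants are $(1,0)$, and likewise those of $\Vn[t]$ are $(0,2)$.

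The rest of (1) follows from Proposition \ref{prop:potts} and Lemma \ref{lem:distinct}. Since case (2) of Proposition \ref{prop:recover} occurs and all 2A-algebras are conjugate, $\Vn[\w_N-a]$ depends only on $N$. Its stabilizer is a proper subgroup of $\M$ containing the stabilizer of $N$, which is maximal. The two stabilizers are thus equal, and (2) follows from Section \ref{sec:2A}.
\end{proof}

\subsection{Subalgebras of index less than six}

Let $a$ be an Ising vector of $\Vn$. The group $C_\M(\tau_a)/\la\tau_a\ra\cong\B$ acts faithfully on $(\Vn)^{\tau_a}$. So does Miyamoto's involution $\sigma_a$, which is $1$ on the $L(\frac12,0)$-isotypic component and $-1$ on the $L(\frac12,\frac12)$-isotypic component \cite{M1}.

\begin{lem}\label{lem:lift}
Let $g\in\M$ be an involution. If $g$ is in the class 2B, every automorphism of $(\Vn)^g$ extends to $\Vn$. If $g=\tau_a$, then $\aut((\Vn)^g)=\la\sigma_a\ra\times\B$, and the automorphisms which extend are those in $\B$.
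\end{lem}

\begin{proof}
The irreducible $(\Vn)^g$-modules are the eigenspaces $V^\pm$ of $g$ and the two halves of the $g$-twisted module. The weights of the two halves differ by $\frac12$ modulo $\Z$. An automorphism extends to the simple current extension $\Vn$ if and only if it preserves the isomorphism class of $V^-$ \cite{Sh}. Therefore the subgroup $C_\M(g)/\la g\ra$ of extendable automorphisms has index at most two.

For 2B, the integral half of the twisted module is $V_\Lambda^-$. It has lowest weight one, so it is not a conjugate of $V^-$, and the index is one. For $g=\tau_a$, the non-trivial automorphism $\sigma_a$ commutes with $\B$. As $\B$ has trivial center, $\sigma_a\notin\B$.
\end{proof}

\begin{thm}\label{thm:six}
The strongly rational conformal subalgebras of $\Vn$ of index less than six are exactly the following.\\
(1) The subalgebras $(\Vn)^G$, where $G\le\M$ and $|G|\le5$.\\
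(2) The two classes of Fibonacci subalgebras of Theorem \ref{thm:fib}.\\
(3) The subalgebras $((\Vn)^{\tau_a})^{\sigma_ab}$, where $a$ is an Ising vector, $b\in\B$ and $b^2=1$.\\
Those in (3) have the Ising rule. They form five conjugacy classes under $\M$, corresponding to the classes 1A, 2A, 2B, 2C and 2D of $b$ in $\B$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:small}, a subalgebra $U$ of index less than six which is not in (1) or (2) has the Ising rule. The invertible objects of $\F$ then give an intermediate subalgebra $U\subset U'\subset\Vn$ such that both extensions have dimension two. An extension of dimension two is an extension by a simple current of order two. Hence $U'=(\Vn)^g$ and $U=(U')^s$ for involutions $g\in\M$ and $s\in\aut(U')$. Since $U$ is not in (1), $s$ does not extend to $\Vn$. By Lemma \ref{lem:lift}, $U$ is in (3).

Conversely, let $U$ be as in (3). It is strongly rational by \cite{CM} and has index four. Its pointwise stabilizer $G$ in $\M$ contains $\tau_a$ and has order at most four. If $|G|=4$, then $U=(\Vn)^G$, and $G/\la\tau_a\ra$ induces $\sigma_ab$ on $(\Vn)^{\tau_a}$, contrary to Lemma \ref{lem:lift}. So $G=\la\tau_a\ra$. It follows that $U$ is not in (1), and hence has the Ising rule. It also follows that $U$ determines $a$, and then $b$. As $\M$ is transitive on Ising vectors, the classes of such subalgebras correspond to the classes of $b$ in $\B$.
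\end{proof}

\section{VOAs with at most four irreducible modules}

In this section $U$ is a positive strongly rational VOA of central charge $0<c\le24$ such that $\Rep U$ is unitary and has rank at most four. Positivity and unitarity of $\Rep U$ hold for every unitary strongly rational VOA by \cite{OAI}.

\subsection{Modular data}

There are $35$ unitary modular data of rank at most four with $S_{00}>0$ \cite{RSW}, and each determines $c$ modulo $8$. One is trivial. Two are those of the integer spin part of $\Rep A_{1,5}$ and its reverse, and are treated in the appendix. The other $32$ are closed under complex conjugation and are realized by the following VOAs $P$ of central charge $c_P\le8$ (cf.~\cite{R}). We write $h_P$ for the least positive weight occurring in an irreducible $P$-module.

Sixteen are realized by the even parts of the superalgebras of $n$ free fermions, $1\le n\le16$. Here $c_P=n/2$ and $h_P=\min(\frac12,\frac n{16})$. Eleven more are in the following table, where a star denotes the extension by a simple current of weight two.
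\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccccccc}
 P&A_{1,1}&E_{7,1}&G_{2,1}&F_{4,1}&A_{2,1}&E_{6,1}&A_{1,3}&C_{3,1}&A_{1,8}^*&G_{2,2}&(A_{1,1}A_{1,7})^*\\ \hline
 c_P&1&7&\frac{14}5&\frac{26}5&2&6&\frac95&\frac{21}5&\frac{12}5&\frac{14}3&\frac{10}3\\
 h_P&\frac14&\frac34&\frac25&\frac35&\frac13&\frac23&\frac3{20}&\frac7{20}&\frac15&\frac13&\frac29
\end{array}
\]
The last five are the tensor products
\begin{equation}\label{eq:prod}
  A_{1,1}G_{2,1},\quad A_{1,1}F_{4,1},\quad G_{2,1}G_{2,1},\quad A_{1,1}E_{7,1},\quad G_{2,1}F_{4,1}.
\end{equation}
We regard the VOAs in \eqref{eq:prod} as having two factors $Q$, and the others as having one. In all $32$ cases,
\begin{equation}\label{eq:mu}
  \mu(P):=\sum_Q\frac{c_Q}{h_Q}\le16 .
\end{equation}
The only $P$ in the list with $P_1=0$ is $L(\frac12,0)$, and it has $\mu(P)=8$.

\begin{lem}\label{lem:zero}
Let $(f_i)$ be a holomorphic function on the upper half plane which transforms in weight zero under a unitary representation of $\mathrm{SL}_2(\Z)$. If its expansion contains only positive powers of $q$, then it is zero.
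\end{lem}

\begin{proof}
The function $\sum_i|f_i|^2$ is invariant and subharmonic, and tends to zero at the cusp. The maximum principle applies.
\end{proof}

\subsection{The case $c<24$}

Let $V\!B^\natural$ be the commutant of an Ising vector in $\Vn$. This is the even part of the Baby Monster superalgebra, of central charge $47/2$ (cf.~\cite{Ho}).

\begin{prop}\label{prop:below}
If $c<24$ and $U_1=0$, then $U\cong L(\frac12,0)$ or $U\cong V\!B^\natural$.
\end{prop}

\begin{proof}
A holomorphic VOA of central charge $8$ or $16$ has character $j^{1/3}$ or $j^{2/3}$, and so has weight one vectors. In view of Proposition \ref{prop:seven}, we may therefore assume that $U$ has one of the $32$ modular data above. Let $M_i$ be its irreducible modules and $\chi_i$ their characters.

\smallskip\noindent
(i) \emph{The case $8\le c<24$.} Choose $P$ in the list with the conjugate modular datum. Then $c+c_P=8m$ with $m=2$ or $3$. Let $P^i$ be the corresponding modules and $\psi_i$ their characters. The function
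\[
  Z=\sum_i\chi_i\psi_i=q^{-m/3}(1+Dq+\cdots)
\]
is invariant under $\tau\mapsto-1/\tau$. If $m=2$, then $Z=j^{2/3}$ and $D=496$.

The weight one space of $\bigoplus_iM_i\otimes P^i$ has a basis of $D$ tensors $x$ which are homogeneous in every factor. Let $w_Q(x)$ be the weight of $x$ in the factor $Q$ of $P$. Let $\partial=q\,d/dq$, and let $\partial_Q\psi_i$ be obtained by differentiating only the factor belonging to $Q$. Then
\[
  \eta^{8m}\Bigl(\sum_i\chi_i\,\partial_Q\psi_i-\frac{c_Q}{8m}\,\partial Z\Bigr)
\]
is a modular form of level one and weight $4m+2$ with zero constant term. There are no cusp forms of weight $10$ or $14$, so it vanishes. Its coefficient of $q$ gives
\begin{equation}\label{eq:avg}
  \sum_xw_Q(x)=\frac{c_Q}{8m}D .
\end{equation}
Since $U_1=0$, every $x$ has $w_Q(x)\ge h_Q$ for some $Q$. Hence
\[
  D\le\sum_Q\sum_x\frac{w_Q(x)}{h_Q}=\frac{\mu(P)}{8m}D .
\]
If $P_1\ne0$, the inequality is strict because $h_Q<1$, and this contradicts \eqref{eq:mu}. So $P=L(\frac12,0)$. Then $\mu(P)=8$ forces $D=0$, whence $m=3$.

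A unitary modular category with the Ising rule is determined by its twists \cite[Appendix B]{DGNO}. By (C), $\bigoplus_iM_i\otimes P^i$ is therefore a strongly rational holomorphic VOA of central charge $24$ without weight one vectors. Every such VOA is isomorphic to $\Vn$ \cite[Theorem 1.1]{DJJR}. Thus $U\cong V\!B^\natural$.

\smallskip\noindent
(ii) \emph{The case $c<8$.} Choose $P$ in the list with the same modular datum as $U$, so that $c_P=c$. Unless $P=A_{1,1}F_{4,1}$, the lowest weights of the non-trivial irreducible $P$-modules all lie strictly between $c/24$ and $1$. The weights of $U$ are congruent to those of $P$ modulo $\Z$, and $U$ is positive. So Lemma \ref{lem:zero} applies to the difference of the two character vectors, and they are equal. Hence $P=L(\frac12,0)$. Since $U$ has the same central charge and character, it is generated by $\w$ and is isomorphic to $P$.

In the remaining case $c=31/5$, and $E_{7,1}G_{2,1}$ has the conjugate modular datum and central charge $16-c$. The derivation of \eqref{eq:avg} applies to it, with $m=2$ and $D=496$. The numbers of $x$ with $w_Q(x)>0$ for the two factors are then
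\[
  133+\tfrac43(31\cdot7-133)=245\qquad\text{and}\qquad14+\tfrac52\bigl(31\cdot\tfrac{14}5-14\bigr)=196 .
\]
Their sum is less than $496$, so $U_1\neq0$.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:four}
Let $U$ be a positive strongly rational VOA with unitary module category and central charge $0<c\le24$. Then $U_1=0$ and $U$ has at most four irreducible modules if and only if $U$ is isomorphic to one of the seven pairwise non-isomorphic VOAs
\[
  L(\tfrac12,0),\quad V\!B^\natural,\quad \Vn,\quad (\Vn)^{\mathrm{2A}},\quad (\Vn)^{\mathrm{2B}},\quad \Vn[u],\quad \Vn[t],
\]
where $u$ is of type 3A and $t$ is of type 2A.
\end{thm}

\begin{proof}
The first five VOAs are well known to have the stated properties, and the last two have them by Proposition \ref{prop:exist} and Lemma \ref{lem:data}. The seven are distinguished by their central charges and the lowest weights of their modules; for the last two this follows from Theorem \ref{thm:fib}.

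For the converse we may assume $c=24$ by Proposition \ref{prop:below}. If $U$ is holomorphic, then $U\cong\Vn$ by \cite{DJJR}. Otherwise its modular datum is that of $D_{8,1}$, $A_{1,1}E_{7,1}$ or $G_{2,1}F_{4,1}$.

In the first two cases $U$ has a simple current of order two and integral weight. Hence $U=V^g$ for a strongly rational holomorphic VOA $V$ and an involution $g$. As $g=-1$ on $V_1$, the Lie algebra $V_1$ is abelian. By (D) and \cite{DJJR}, either $V\cong\Vn$, or $V\cong V_\Lambda$ and $g$ is a lift of $-1$. In the latter case $U\cong V_\Lambda^+\cong(\Vn)^{\mathrm{2B}}$.

In the third case $\Rep U\simeq\Fib\boxtimes\Fib^{\mathrm{rev}}$. By (B), the canonical algebra gives a holomorphic extension $V=U\oplus M$, in which $U$ is a Fibonacci subalgebra. By Proposition \ref{prop:dim},
\[
  \dim V_1=\dim M_1=10(2-2n_+-n_-)\le20 .
\]
Hence $V_1=0$ by (D), and $V\cong\Vn$ by \cite{DJJR}. Theorem \ref{thm:fib} completes the proof.
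\end{proof}

\appendix
\section{The modular data of level seven}

The integer spin part of $\Rep A_{1,5}$ has the real matrix $S=(\frac2{\sqrt7}\sin\frac{\pi jl}7)_{j,l=1,3,5}$, weights $(0,\frac27,\frac67)$ modulo $\Z$, and $c\equiv\frac87$ modulo $8$. Its reverse has the same $S$, weights $(0,\frac57,\frac17)$, and $c\equiv\frac{48}7$.

\begin{prop}\label{prop:seven}
A positive strongly rational VOA $U$ with one of these two modular data and $0<c\le24$ has $U_1\ne0$.
\end{prop}

\begin{proof}
Set $\vartheta_j=\sum_{n\equiv j\,(14)}nq^{n^2/28}$ and $\theta_\epsilon=\sum_{n\equiv\epsilon\,(2)}q^{n^2/4}$. The $\vartheta_j/\eta^3$ and the $\theta_\epsilon/\eta$ are the characters of $A_{1,5}$ and $A_{1,1}$. From their transformation laws, the vector $k$ with components $k_j=\vartheta_j\theta_1-\vartheta_{7-j}\theta_0$, $j=1,3,5$, satisfies $k(-1/\tau)=\tau^2Sk(\tau)$. We have
\[
  k=\bigl(q^{2/7}(2-6q+\cdots),\ q^{4/7}(2+\cdots),\ q^{1/7}(-2+6q+\cdots)\bigr).
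\]
In this appendix $E_2,E_4,E_6$ denote the normalized Eisenstein series. Put
\[
  g=-49\Bigl((\partial-\tfrac13E_2)(\partial-\tfrac16E_2)-\tfrac2{441}E_4\Bigr)k .
\]
Then $g(-1/\tau)=\tau^6Sg(\tau)$ and
\[
  g=\bigl(q^{2/7}(1-48q+\cdots),\ -9q^{4/7}+\cdots,\ -39q^{8/7}+\cdots\bigr).
\]
For $0\le r\le2$, let $\tilde\chi$ be the character vector of $U\otimes E_{8,1}^{\otimes r}$.

\smallskip\noindent
(i) Suppose that $c=160/7-8r$. Let $n$ and $n'$ be the dimensions of the spaces of weight $\frac57$ and $\frac17$ in the two non-trivial modules. The function $\eta^{-8}\sum_j\tilde\chi_jg_j$ is a weakly holomorphic form of weight two and level one. The vanishing of its constant term says that
\[
  \dim U_1+248r=40+9n+39n' .
\]
Thus $\dim U_1\ge40$ if $r=0$, and $\dim U_1\equiv2\pmod3$ if $r=1$. If $r=2$, then $\sum_j\chi_jk_j=2-2n'+O(q)$ is a holomorphic form of weight two and level one. So $n'=1$ and $\dim U_1\equiv6\pmod9$.

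\smallskip\noindent
(ii) Suppose that $c=120/7-8r$. Then
\[
  \tilde\chi=\bigl(q^{-5/7}(1+aq+\cdots),\ nq^{-3/7}+O(q^{4/7}),\ O(q^{1/7})\bigr),\qquad a=\dim U_1+248r,
\]
with $n\in\Z$. We know two vectors of this shape with the same transformation law. One is $E_6\,g/\eta^{24}$, with $(n,a)=(-9,-528)$. The other is the character vector of $(A_{1,5}E_{7,1})^*\otimes E_{8,1}$, with $(n,a)=(3,384)$. By Lemma \ref{lem:zero}, $\tilde\chi$ is the affine combination of these two which has the given value of $n$. Hence $a=156+76n$, and $\dim U_1\equiv4-r\not\equiv0\pmod{19}$.
\end{proof}

\end{document}
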